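\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\font\titlefont=cmbx10 scaled \magstep3
\begin{document}

\begin{center}
{\titlefont The Optimal Constants in}\\[6pt]
{\titlefont Four-Dimensional Quantum Inequalities}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip .2in

\begin{abstract}
This article determines the best constant $C$ in the quantum inequality
$\int\rho f\,dt\geq -C\int[(\sqrt f\,)'']^2dt$, where $\rho$ is the energy
density seen by an inertial observer in four-dimensional Minkowski spacetime
and $f$ is a sampling function. The answer is $11/(270\pi^2)$ for the
minimally coupled scalar field, $11/(135\pi^2)$ for the electromagnetic field,
and $17/(540\pi^2)$ for the Dirac field, independently of the mass. The bounds
are proven by measuring frequencies with a clock adapted to $f$, and their
optimality by constructing states which approach them. The method also lowers
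the best known constant for Lorentzian sampling by a factor of $27/8$, and
strengthens the inequalities for accelerated observers.
\end{abstract}

\baselineskip=14pt

\section{Introduction}

In semiclassical gravity, the source of the Einstein equation is the
expectation value of a quantum stress tensor, whose energy density $\rho$ can
be negative. How far this can affect black holes, wormholes or the second law
of thermodynamics is limited by the {\it quantum
inequalities}\cite{F78,FR}, as reviewed by Ford\cite{Ford05}. For an inertial
observer in four-dimensional flat spacetime they read
\begin{equation}
\int \rho(t)\,f(t)\,dt\geq-\frac{c}{\tau^4}\,, \label{eq:QI}
\end{equation}
where $f\geq0$ is a normalized sampling function of width $\tau$. Ford and
Roman\cite{FR} obtained $c=3/(32\pi^2)$ for a scalar field and a Lorentzian
$f$. Fewster and Eveson\cite{FE} treated general sampling functions. With
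$g=\sqrt f$, their result is
\begin{equation}
\int\rho\,g^2\,dt\geq-C\int (g'')^2\,dt\,, \label{eq:main}
\end{equation}
where $C=1/(16\pi^2)$. The same inequality is known with $C=1/(8\pi^2)$ for the
electromagnetic field\cite{EM} and with $C=1/(12\pi^2)$ for the Dirac
field\cite{FM}. Later work has extended these bounds to other worldlines and
spacetimes\cite{Fewster,FP,FT,FLF}, but has left the constants unchanged.

In two dimensions, optimal inequalities were found by Flanagan\cite{Flanagan}
for the massless scalar field, and by Fewster and Hollands\cite{FH} for
conformal field theories. Whether the four-dimensional argument can be
sharpened was asked in Refs.~\cite{FE,Fewster}. For particular sampling
functions, the question has been studied by numerical
diagonalization\cite{numerics} and by estimates based on moments\cite{FFR}.

Our main result is the following. {\it Equation~(\ref{eq:main}) holds for every
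Hadamard state and every smooth, compactly supported $g\geq0$, with
\begin{equation}
C_{\rm scalar}=\frac{11}{270\pi^2}\,,\qquad
C_{\rm em}=\frac{11}{135\pi^2}\,,\qquad
C_{\rm Dirac}=\frac{17}{540\pi^2}\,. \label{eq:constants}
\end{equation}
The scalar field is real and minimally coupled, and the scalar and Dirac fields
may have any mass $m\geq0$. For each field and each mass, the statement is
false with any smaller constant.}

The new constants are $88/135$ of the old ones for the bosons, and $17/45$ of
the old one for the Dirac field. The inequalities are derived in
Sects.~\ref{sec:fields} and~\ref{sec:clock}, and their optimality in
Sect.~\ref{sec:states}. The older bounds also hold when $g$ is allowed to change
sign. In Sect.~\ref{sec:sign} we show that this is a different problem, in which
the old bosonic constants are within $5\%$ of the best possible.
Section~\ref{sec:conseq} contains applications. We use units in which $\hbar$
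and the speed of light are one.

\section{Quantum Fields on a Worldline}
\label{sec:fields}

Here we collect the standard facts which will be needed. All fields are
evaluated on the worldline $(t,{\bf 0})$. A Hadamard state is one whose
two-point function differs from that of the vacuum by a smooth function. For a
kernel $W$ and a complex test function $h$, write
\begin{equation}
W[h]=\int dt_1\,dt_2\;h^*(t_1)\,W(t_1,t_2)\,h(t_2)\,,\qquad
\hat h(\omega)=\int h(t)\,e^{i\omega t}\,dt\,,
\end{equation}
and let $k=\sqrt{\omega^2-m^2}$. Smearing in time alone causes no difficulty.
If we also smear in space and then shrink the spatial profile to a point, the
vacuum part and the smooth part of the two-point function both converge, so
positivity is preserved.

For the bosons, $\rho=\sum_a\langle:\!\Phi_a^2\!:\rangle$, where the Hermitian
fields $\Phi_a$ are the components of $(\dot\phi,\nabla\phi,m\phi)/\sqrt2$ or
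of $({\bf E},{\bf B})/\sqrt2$. We have
$\sum_a\langle\Phi_a(t_1)\Phi_a(t_2)\rangle=W_0+w$, with vacuum part
\begin{equation}
W_0(t_1,t_2)=\frac{N}{4\pi^2}\int_m^\infty d\omega\;\omega^2k\,
e^{-i\omega(t_1-t_2)}\,.
\end{equation}
Here $N=1$ for the scalar field, while $N=2$ and $m=0$ for the electromagnetic
field. The remainder $w$ is smooth, with $w(t,t)=\rho(t)$. It is symmetric
because the commutator does not depend upon the state. Since $(W_0+w)[h]\geq0$
and $k\leq\omega$,
\begin{equation}
w[h]\geq-\frac{N}{4\pi^2}\int_0^\infty\omega^3\,|\hat h(\omega)|^2\,d\omega\,.
\label{eq:posB}
\end{equation}

For the Dirac field, let
$w(t_1,t_2)=\sum_{a=1}^4\langle:\!\psi_a^\dagger(t_1)\psi_a(t_2)\!:\rangle$.
Then $\rho$ is the value of $\frac i2(\partial_{t_2}-\partial_{t_1})w$ at
$t_1=t_2$. With $\psi_a(h)=\int h\,\psi_a\,dt$, the mode expansion gives
\begin{align}
\sum_a\langle\psi_a(h)^\dagger\psi_a(h)\rangle&=w[h]
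+\frac1{\pi^2}\int_m^\infty\omega k\,|\hat h(\omega)|^2\,d\omega\,,\nonumber\\
\sum_a\langle\psi_a(h)\psi_a(h)^\dagger\rangle&=-w[h]
+\frac1{\pi^2}\int_m^\infty\omega k\,|\hat h(-\omega)|^2\,d\omega\,.
\end{align}
Both quantities are non-negative. Adding the first to the second, with $h$
replaced by $h^*$ in the latter, we find
\begin{equation}
w[h]-w[h^*]\geq-\frac{2}{\pi^2}\int_0^\infty\omega^2\,|\hat h(\omega)|^2\,
d\omega\,. \label{eq:posF}
\end{equation}

\section{Quantum Inequalities with an Arbitrary Clock}
\label{sec:clock}

The known inequalities follow by putting $h=g\,e^{i\alpha t}$ in these relations
and integrating over $\alpha>0$. This form of the argument is due to
Fewster\cite{Fewster} for bosons, and comes from Refs.~\cite{FM,FV} for
fermions. We will replace $t$ in the exponent by another time coordinate
$s(t)$. A change of coordinate adapted to the sampling function is the idea
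behind Flanagan's two-dimensional result\cite{Flanagan}, and the general bounds
of Ref.~\cite{FS} also involve a choice of coordinates. The new steps are to
evaluate the four-dimensional bound for every $s$, and to find the choice which
gives the best constant.

\subsection{The General Bound}

Let $g$ be real, smooth and of compact support, and let $s$ be a smooth map of
the real line onto itself with $s'>0$. Take $j=0$ for the bosons and $j=1$ for
the Dirac field, and define
\begin{equation}
\nu=\frac{j+1}{2}\,,\qquad G=(s')^\nu g\,,\qquad h_\alpha=G\,e^{i\alpha s}\,.
\end{equation}
Using $s$ as the integration variable, and writing $\gamma=G/s'$, we have
\begin{equation}
w[h_\alpha]=\int ds_1\,ds_2\;\gamma(s_1)\gamma(s_2)\,w\;
e^{-i\alpha(s_1-s_2)}\,.
\end{equation}
This is the Fourier transform of a smooth function of compact support, so we
may apply the inversion theorem. For the bosons it gives
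$\int w[h_\alpha]\,d\alpha=2\pi\int\gamma^2\rho\,ds=2\pi\int g^2\rho\,dt$, and
$w[h_\alpha]$ is even in $\alpha$ because $w$ is symmetric. For the Dirac field,
a factor of $\alpha$ becomes $\frac i2(\partial_{s_2}-\partial_{s_1})$ after
integration by parts. The derivatives of $\gamma$ cancel at $s_1=s_2$, leaving
$\int\alpha\,w[h_\alpha]\,d\alpha=2\pi\int\gamma^2(\rho/s')\,ds
=2\pi\int g^2\rho\,dt$. Since $h_{-\alpha}=h_\alpha^*$,
Eqs.~(\ref{eq:posB}) and~(\ref{eq:posF}) now yield
\begin{align}
\int\rho\,g^2dt&=\frac1\pi\int_0^\infty w[h_\alpha]\,d\alpha
\geq-\frac{N}{4\pi^3}\,I_{03}&&\mbox{(bosons)},\label{eq:genB}\\
\int\rho\,g^2dt&=\frac1{2\pi}\int_0^\infty\alpha\,
\bigl(w[h_\alpha]-w[h_\alpha^*]\bigr)\,d\alpha
\geq-\frac{1}{\pi^3}\,I_{12}&&\mbox{(Dirac)},\label{eq:genF}
\end{align}
where
\begin{equation}
I_{jn}=\int_0^\infty d\alpha\int_0^\infty d\omega\;\alpha^j\omega^n
\left|\int G\,e^{i(\alpha s+\omega t)}\,dt\right|^2 .
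\end{equation}

\subsection{Reduction to a Local Form}
\label{sec:local}

The integrand of $I_{jn}$ is non-negative, so the integrations may be done in
any order. Put $\alpha=\beta\omega$. For each $\beta>0$, the function
$r=t+\beta s(t)$ is again a time coordinate, and the inner integral is the
Fourier transform of the real function $G/r'$ with respect to $r$. When $j+n=3$,
Parseval's theorem gives
\begin{equation}
I_{jn}=\pi\int_0^\infty\beta^j\,d\beta\int dr\,
\left[\partial_r^2\left(\frac{G}{r'}\right)\right]^2 .
\end{equation}
Introduce $v=s''/s'$ and $z=\beta s'/(1+\beta s')$. At fixed $\beta$, we have
$1/r'=1-z$ and $z'=v\,z(1-z)$. Hence
\begin{align}
\partial_r(G/r')&=(s')^\nu(1-z)^2\,\bigl[g'+(\nu-z)\,v g\bigr]\,,
\label{eq:first}\\
\partial_r^2(G/r')&=(s')^\nu(1-z)^3\,D\,,
\end{align}
with
\begin{equation}
D=g''+(2\nu-3z)\,vg'+(\nu-z)\,v'g+\bigl[\nu^2-(3\nu+1)z+3z^2\bigr]v^2g\,.
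\end{equation}
Now use $dr=dt/(1-z)$, and at fixed $t$ change variables from $\beta$ to $z$.
Since $(s')^{2\nu}\beta^jd\beta=z^j(1-z)^{-j-2}dz$, the result is
\begin{equation}
I_{jn}=\pi\int_0^1dz\;z^j(1-z)^n\int D^2\,dt\,,\qquad j+n=3\,. \label{eq:local}
\end{equation}
For $s=t$ we have $D=g''$, which recovers the three constants quoted below
Eq.~(\ref{eq:main}).

\subsection{The Choice of Clock}

Now suppose that $g\geq0$. For a real number $p$ and $\epsilon>0$, choose
\begin{equation}
s'=(g+\epsilon)^{-2p}\,,\qquad v=-\frac{2p\,g'}{g+\epsilon}\,. \label{eq:clock}
\end{equation}
Flanagan's coordinate corresponds to $p=1$. Define $q=(g')^2/g$ where $g>0$, and
$q=0$ elsewhere. Taylor's theorem and $g\geq0$ imply
$(g')^2\leq2g\sup|g''|$. Thus $q$ is bounded, and $vg'$, $v'g$ and $v^2g$ are
bounded uniformly in $\epsilon$. Where $g>0$, they tend as $\epsilon\to0$ to
$-2pq$, $-2p(g''-q)$ and $4p^2q$, respectively. At a zero of $g$ all three
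vanish, and so does $g''$ unless the zero is isolated. Therefore $D$ converges
boundedly and almost everywhere to $Pg''+Rq$, where
\begin{align}
P&=1-2p(\nu-z)\,,\nonumber\\
R&=-2p(\nu-2z)+4p^2\bigl[\nu^2-(3\nu+1)z+3z^2\bigr]\,.
\end{align}
Let
\begin{equation}
K=\int(g'')^2dt\,,\qquad M=\int q^2\,dt\,.
\end{equation}
The derivative of $(g')^3/(g+\epsilon)$ integrates to zero, and in the limit
$\epsilon\to0$ this says that $\int g''q\,dt=M/3$. By dominated convergence,
we may therefore make the replacement
\begin{equation}
\int D^2dt\;\longrightarrow\;P^2\,K+\left(R^2+\tfrac23PR\right)M
\label{eq:limit}
\end{equation}
in Eq.~(\ref{eq:local}). Only the integration of polynomials in $z$ remains.

For the bosons, the bound is $-N/(16\pi^2)$ times the average of
Eq.~(\ref{eq:limit}) with weight $4(1-z)^3$. The averages of $z,z^2,z^3,z^4$ are
$\frac15,\frac1{15},\frac1{35},\frac1{70}$. Here $P=1+p(2z-1)$ and
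$R=p(4z-1)+p^2(1-10z+12z^2)$. Denoting averages by a bar, we find
\begin{gather}
\overline{P^2}=1-\frac{6p}5+\frac{7p^2}{15}\,,\qquad
\overline{PR}=-\frac p5+\frac{2p^2}{15}-\frac{p^3}{21}\,,\nonumber\\
\overline{R^2}=\frac{7p^2}{15}-\frac{62p^3}{105}+\frac{7p^4}{15}\,.
\end{gather}
Thus for every real $p$,
\begin{equation}
\int\rho\,g^2dt\geq-\frac{N}{16\pi^2}\left[\frac{15-18p+7p^2}{15}\,K
+\frac{p(3p-1)(7p^2-7p+6)}{45}\,M\right]. \label{eq:family}
\end{equation}
At $p=1/3$ the second term vanishes and the first is $88K/135$. This proves
Eq.~(\ref{eq:main}) with $C=11N/(270\pi^2)$.

For the Dirac field, the bound is $-1/(12\pi^2)$ times the average with weight
$12z(1-z)^2$. The averages of $z,z^2,z^3,z^4$ are now
$\frac25,\frac15,\frac4{35},\frac1{14}$. Again take $p=1/3$, so that
$P=\frac13(1+2z)$ and $R=\frac29(6z^2-2z-1)$. Then $R+\frac23P=\frac43z^2$, and
\begin{equation}
\overline{P^2}=\frac{17}{45}\,,\qquad
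\overline{R^2+\tfrac23PR}=\frac8{27}\left(\frac6{14}-\frac8{35}-\frac15\right)
=0\,.
\end{equation}
This proves Eq.~(\ref{eq:main}) with $C=17/(540\pi^2)$.

The conditions on $g$ can be relaxed in two ways. Convolution with a
non-negative mollifier extends Eq.~(\ref{eq:main}) to all $g\geq0$ of compact
support whose distributional second derivative is square integrable. Also,
Eqs.~(\ref{eq:main}) and~(\ref{eq:family}) hold for smooth $g\geq0$ without
compact support, provided that $g$, $g''$ and $q$ are square integrable and
$\rho g^2$ is integrable. To see this, apply them to $g(t)\,\theta(t/T)^2$,
where $\theta$ is a smooth cutoff equal to one near the origin. All of the
integrals converge as $T\to\infty$, by dominated convergence.

\section{States which Approach the Bound}
\label{sec:states}

When $g=t^{3/2}$, the clock with $p=1/3$ is $s=\ln t$, the conformal time of
the Milne universe. This suggests the conformal vacuum of that
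universe\cite{BD} as the extremal state. It is the analog of the Rindler
vacuum, which is known to saturate the bound on long time averages for a
uniformly accelerated observer\cite{FP,FLF}. The Milne vacuum is singular on a
lightcone, so we will approximate its energy density using Fock space states
which are Hadamard everywhere. We take $m=0$ until Sect.~\ref{sec:opt}.

\subsection{Wavepacket Modes}

Only the lowest partial waves contribute on the worldline. Carrying out the
angular integrations in the mode expansions, we obtain
\begin{align}
\Phi_a(t)&=\frac{\sqrt{n_a}}{2\pi}\int_0^\infty d\omega\;\omega^{3/2}
\left[a_a(\omega)e^{-i\omega t}+a_a^\dagger(\omega)e^{i\omega t}\right],\\
\psi_a(t)&=\frac{1}{2\pi}\int_0^\infty d\omega\;\omega
\left[b_a(\omega)e^{-i\omega t}+d_a^\dagger(\omega)e^{i\omega t}\right],
\end{align}
where the operators are canonically normalized and are independent for
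different $a$. The weights are $n_a=\frac12,\frac16,\frac16,\frac16$ for the
scalar field, and $n_a=\frac13$ for each of the six electromagnetic
components\cite{FFR}, so $\sum n_a=N$. For the Dirac field, independence
follows because the projectors
$\frac12(1\pm\boldsymbol{\alpha}\cdot{\bf k}/k)$ have angular average $\frac12$.

We will excite finitely many modes, whose wavefunctions $u(\omega)$ have compact
support in $0<\omega<\infty$, and keep the mean particle number finite. The
normal-ordered two-point function is then a finite sum of products of smooth
solutions of the field equation. Such a state is Hadamard.

Choose a real, smooth function $\chi$ of compact support, equal to one near the
origin, with $\sum_{l\in\mathbb Z}\chi(y+l)^2=1$. For $L\geq1$, let
\begin{equation}
u_\kappa(\omega)=\frac{\omega^{i\kappa}}{\sqrt{L\omega}}\;
\chi\!\left(\frac{\ln\omega}{L}\right),\qquad
\kappa\in\frac{2\pi}{L}\,\mathbb Z\,.
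\end{equation}
The substitution $\omega=e^{Ly}$ shows that these functions are orthonormal. For
$\mu>0$ we have
\begin{equation}
\lim_{L\to\infty}\int_0^\infty\omega^{\mu-1+i\kappa}\,
\chi\!\left(\frac{\ln\omega}{L}\right)e^{-i\omega t}\,d\omega
=\frac{\Gamma(\mu+i\kappa)\,e^{-i\pi\mu/2}\,e^{\pi\kappa/2}}{t^{\mu+i\kappa}}\,,
\label{eq:mellin}
\end{equation}
uniformly for bounded real $\kappa$ and for $t$ in compact subsets of $t>0$.
To prove this, split the integral smoothly into parts with $\omega<2$ and
$\omega>1$, and integrate the second by parts more than $\mu$ times. The $l$-th
derivative of $\chi(\ln\omega/L)$ is $O(\omega^{-l})$ uniformly in $L$, and
tends to $\delta_{l0}$, so dominated convergence applies to both parts. The same
reasoning gives the same limit when the cutoff is replaced by $e^{-\omega/L}$,
in which case the integral is Euler's.

\subsection{Scalar and Electromagnetic Fields}

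A mode $u$ enters $\Phi_a/\sqrt{n_a}$ through the function
$U(t)=(2\pi)^{-1}\int\omega^{3/2}u\,e^{-i\omega t}d\omega$. Place two
orthonormal modes in the squeezed state $\sqrt{1-x^2}\sum_n(-x)^n|n,n\rangle$,
with $-1<x<1$. Each then has mean occupation $x^2/(1-x^2)$, and
$\langle a_1a_2\rangle=-x/(1-x^2)$. If this is done for every $a$, the
contribution to $\rho$ is
\begin{equation}
N\;\frac{2x^2\left(|U_1|^2+|U_2|^2\right)-4x\,{\rm Re}(U_1U_2)}{1-x^2}\,.
\label{eq:pair}
\end{equation}
In a product of such states the contributions add, because the mean fields
vanish.

For each allowed $\kappa$ with $1/\Lambda\leq\kappa\leq\Lambda$, pair $u_\kappa$
with $u_{-\kappa}$ and take $x=e^{-\pi\kappa}$. By Eq.~(\ref{eq:mellin}),
\begin{equation}
\sqrt L\;U_{\pm\kappa}(t)=
-\frac{\Gamma(2\pm i\kappa)\,e^{\pm\pi\kappa/2}}{2\pi\,t^{2\pm i\kappa}}+o(1)\,.
\end{equation}
Now $2x^2(x+1/x)-4x=-2x(1-x^2)$, and
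$|\Gamma(2+i\kappa)|^2=\pi\kappa(1+\kappa^2)/\sinh\pi\kappa$. Hence
Eq.~(\ref{eq:pair}) becomes
\begin{equation}
-\frac{N}{\pi L\,t^4}\left[\frac{\kappa(1+\kappa^2)}{e^{2\pi\kappa}-1}
+o(1)\right].
\end{equation}
The sum over pairs is a Riemann sum with spacing $2\pi/L$. Letting
$L\to\infty$ and then $\Lambda\to\infty$, we obtain
\begin{equation}
\rho(t)\to-\frac{N}{2\pi^2t^4}\int_0^\infty
\frac{\kappa+\kappa^3}{e^{2\pi\kappa}-1}\,d\kappa
=-\frac{N}{2\pi^2t^4}\left(\frac1{24}+\frac1{240}\right)
=-\frac{11N}{480\pi^2t^4}\,, \label{eq:milneB}
\end{equation}
uniformly on compact subsets of $t>0$.

\subsection{The Dirac Field}

For each $a$ and each allowed $\kappa$ with $0<|\kappa|\leq\Lambda$, pair the
particle mode $u_\kappa$ with the antiparticle mode $u_{-\kappa}$. By
Eq.~(\ref{eq:mellin}) with $\mu=\frac32$, this pair enters $\psi_a$ as
\begin{equation}
\frac{\Gamma(\frac32+i\kappa)\sqrt{2\cosh\pi\kappa}}
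{2\pi\sqrt L\;t^{3/2+i\kappa}}\;\eta\,,\qquad
\eta=\frac{e^{\pi\kappa/2-3\pi i/4}\,b_\kappa
+e^{-\pi\kappa/2+3\pi i/4}\,d^\dagger_{-\kappa}}{\sqrt{2\cosh\pi\kappa}}\,,
\end{equation}
up to errors $o(L^{-1/2})$ in the coefficients. The case $\mu=\frac52$ shows that
this relation may be differentiated in $t$. The operator $\eta$ obeys
$\{\eta,\eta^\dagger\}=1$ and $\eta^2=0$, and the vacuum expectation value of
$\eta^\dagger\eta$ is $1/(e^{2\pi\kappa}+1)$. Using
$|\Gamma(\frac32+i\kappa)|^2=\pi(\kappa^2+\frac14)/\cosh\pi\kappa$, we find that
the pair contributes
\begin{equation}
\frac{\kappa\,(\kappa^2+\frac14)}{2\pi L\,t^4}
\left[\langle\eta^\dagger\eta\rangle-\frac1{e^{2\pi\kappa}+1}\right]+o(L^{-1})
\end{equation}
to $\rho$. Take its state to be proportional to $\eta\eta^\dagger|0\rangle$ when
$\kappa>0$, and to $\eta^\dagger\eta|0\rangle$ when $\kappa<0$. Then
$\langle\eta^\dagger\eta\rangle$ is zero or one, respectively. These states have
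even particle number, so there are no cross terms between pairs. Summing over
the four components and both signs of $\kappa$, and taking limits as before,
gives
\begin{equation}
\rho(t)\to-\frac{2}{\pi^2t^4}\int_0^\infty
\frac{\kappa^3+\kappa/4}{e^{2\pi\kappa}+1}\,d\kappa
=-\frac{2}{\pi^2t^4}\left(\frac7{1920}+\frac1{192}\right)
=-\frac{17}{960\pi^2t^4}\,. \label{eq:milneF}
\end{equation}

\subsection{Optimality of the Constants}
\label{sec:opt}

Write the limit in Eq.~(\ref{eq:milneB}) or~(\ref{eq:milneF}) as $-E/t^4$, and
suppose that Eq.~(\ref{eq:main}) holds with some constant $C$. Then
$E\int g^2t^{-4}dt\leq C\int(g'')^2dt$ for all smooth $g\geq0$ of compact support
in $t>0$. This has the form of the classical Rellich inequality, and we use the
usual test functions $g=t^{3/2}\varphi(\ln t)$ with $\varphi\geq0$. They give
\begin{equation}
E\int\varphi^2\,dy\leq C\int\left[(\varphi'')^2+\frac52(\varphi')^2
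+\frac9{16}\varphi^2\right]dy\,.
\end{equation}
Replacing $\varphi(y)$ by $\varphi(y/T)$ and letting $T\to\infty$, we conclude that
$C\geq16E/9$. The values of $16E/9$ are exactly those in
Eq.~(\ref{eq:constants}).

Finally, suppose that Eq.~(\ref{eq:main}) holds with constant $C$ for one mass
$m>0$. By rescaling spacetime, it holds with the same $C$ for all $m>0$. Take any
of the states constructed above, and regard it as a state of the massive field
with the same momentum space wavefunctions. (For the Dirac field, use helicity
spinors, which are continuous in $m$.) The wavefunctions have compact support
away from ${\bf k}=0$, so $\rho(t)$ tends to its massless value as $m\to0$,
uniformly for bounded $t$. Thus the massless states obey Eq.~(\ref{eq:main})
with this $C$, and again $C\geq16E/9$. This completes the proof of the main
result.

\section{Can $g$ Be Allowed to Change Sign?}
\label{sec:sign}

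If $f$ has a double zero, its smooth square root changes sign there, while
$\sqrt f$ has a corner. The older inequalities can be applied to the smooth
root. We will now show that, for the bosons, any constant valid for all real,
smooth $g$ of compact support must satisfy
\begin{equation}
C\geq\frac{8}{7\zeta(3)}\,\frac{N}{16\pi^2}>0.95\,\frac{N}{16\pi^2}\,.
\label{eq:sign}
\end{equation}
The physical reason is that compensating positive energy can be hidden at the
zeros of $f$. By the scaling argument just given, it suffices to take $m=0$.

Fix a positive integer $J$, and define
\begin{equation}
y_l=1-\frac lJ\,,\qquad F(t)=\sum_{l=0}^Jy_l\,e^{-ilt}\,,\qquad
Z(\omega)=\sum_{l=0}^J\frac{y_l^2}{(\omega+l)^3}\,.
\end{equation}
Divide the frequency axis into bins of width $\delta$, with $1/\delta$ an
integer, and let $e_\omega$ be the normalized characteristic function of the bin
centered at $\omega$. For bin centers with $\epsilon\leq\omega\leq1-\epsilon$,
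the modes $Z(\omega)^{-1/2}\sum_ly_l(\omega+l)^{-3/2}e_{\omega+l}$ are
orthonormal. As $\delta\to0$, they have
\begin{equation}
U_\omega(t)=\frac{\sqrt\delta}{2\pi}\left[
\frac{e^{-i\omega t}F(t)}{\sqrt{Z(\omega)}}+o(1)\right],
\end{equation}
uniformly in $\omega$ and for bounded $t$. For
$\epsilon\leq\omega\leq\frac12-\epsilon$, pair $\omega$ with $1-\omega$ and take
$x=-[Z(1-\omega)/Z(\omega)]^{1/2}$. Here $|x|<1$ because $Z$ is decreasing. By
Eq.~(\ref{eq:pair}), $\rho$ converges locally uniformly as $\delta\to0$ to a
function $\rho_*$ of period $2\pi$.

We have $(1-e^{-it})F=1-J^{-1}\sum_{l=1}^Je^{-ilt}$. It follows that
$4\sin^2(t/2)|F|^2$ has mean value $1+1/J$ over a period, and that
$4\sin^2(t/2)\,e^{-it}F^2$ has mean value $-1$. The mean value of
$\rho_*\sin^2(t/2)$ is therefore
\begin{equation}
\frac{N}{8\pi^2}\int_\epsilon^{1/2-\epsilon}\frac{d\omega}{Z(\omega)}
\left[-1+\frac1J\,\frac{1+x^2}{1-x^2}\right].
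\end{equation}
Equation~(\ref{eq:main}), applied to $g=\sin(t/2)\,\theta(t/T)$ with
$T\to\infty$, requires this mean value to be at least $-C/32$. Let $J\to\infty$
and then $\epsilon\to0$. For $\omega\leq\frac12$ we have
$\omega^3Z(\omega)\leq\sum_{l\geq0}(2l+1)^{-3}=\frac78\zeta(3)$, and
$\int_0^{1/2}\omega^3d\omega=\frac1{64}$. This gives Eq.~(\ref{eq:sign}).

\section{Some Consequences for Scalar and Electromagnetic Fields}
\label{sec:conseq}

\subsection{Lorentzian and Gaussian Sampling}

For a given sampling function, Eq.~(\ref{eq:family}) does better than
Eq.~(\ref{eq:main}). The derivative of its square bracket at $p=1/3$ is
$-\frac89(K-M/9)=-\frac89\int(g''-q/3)^2dt$. This vanishes only if $g^{2/3}$ is
linear on each interval where it is positive, which is impossible for a nonzero
$g$ that tends to zero at infinity. Thus the optimal constant is approached by a
sequence of sampling functions, but is not attained by any one of them.

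A convenient choice is $p=1$, which gives
\begin{equation}
\int\rho\,g^2dt\geq-\frac{N}{60\pi^2}\int\left[(g'')^2+\frac{(g')^4}{g^2}
\right]dt\,.
\end{equation}
For the Lorentzian, $K=27/(128\tau^4)$ and $M=3/(128\tau^4)$. Hence, whenever the
left hand side converges absolutely,
\begin{equation}
\frac\tau\pi\int\frac{\rho(t)\,dt}{t^2+\tau^2}\geq-\frac{N}{256\pi^2\tau^4}\,.
\label{eq:lor}
\end{equation}
For the scalar field, the constant $c$ of Eq.~(\ref{eq:QI}) is thus smaller than
that of Ford and Roman by a factor of $24$, and smaller than the
Fewster-Eveson value $27/(2048\pi^2)$ by a factor of $27/8$.

A single mode shows that Eq.~(\ref{eq:lor}) is not far from optimal. Set $m=0$
and $\tau=1$, and for each $a$ take $u=\sqrt{216}\,\omega^{3/2}e^{-3\omega}$,
which also gives a smooth mode function. Then $U=3\sqrt{216}/[\pi(3+it)^4]$, and
contour integration yields
\begin{equation}
X=4\pi^2\!\int f\,|U|^2dt=\frac{379}{576}\,,\qquad
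Y=4\pi^2\!\int f\,U^2dt=\frac{243}{2048}\,.
\end{equation}
A squeezed vacuum with squeeze parameter $\lambda$ has sampled energy density
$N(2X\sinh^2\lambda-Y\sinh2\lambda)/(4\pi^2)$. Its minimum is
$N(\sqrt{X^2-Y^2}-X)/(4\pi^2)$, whose magnitude exceeds $0.68$ times that of the
bound in Eq.~(\ref{eq:lor}).

For the Gaussian $f=e^{-t^2/\tau^2}/(\sqrt\pi\,\tau)$, we have
$K=M=3/(4\tau^4)$. Taking $p=3/4$ gives $589/1280\approx0.46$ of the
Fewster-Eveson bound.

\subsection{The Null Energy Condition}

Traversable wormholes require negative values of $T_{\mu\nu}\ell^\mu\ell^\nu$
for null vectors $\ell^\mu$. For the scalar field and constant $\ell^\mu$ with
$\ell^0=1$, Fewster and Roman\cite{null} showed that this quantity obeys
Eq.~(\ref{eq:main}) on our worldline with $C=1/(12\pi^2)$. It is the square of
the single field $\ell^\mu\partial_\mu\phi$, whose vacuum spectrum is
$k(\omega^2+k^2/3)/(4\pi^2)$. This is at most $\frac43\omega^3/(4\pi^2)$, with
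equality when $m=0$. All of our bosonic arguments therefore apply with $N=4/3$,
and the optimal constant for $g\geq0$ is $22/(405\pi^2)$.

\subsection{Accelerated Observers}

Consider the massless scalar or electromagnetic field on a stationary worldline
with proper time $t$. Refer the $\Phi_a$ to a frame which rotates uniformly with
respect to the Frenet-Serret frame. Fewster and Lomax Ford\cite{FLF}, extending
Refs.~\cite{FP,FT}, have shown that
\begin{equation}
W_0(t_1,t_2)=\frac{N}{4\pi^2}\int_0^\infty(\omega^3+A\omega)\,
e^{-i\omega(t_1-t_2)}d\omega+N\,T_{\rm reg}(t_1-t_2)\,,
\end{equation}
where $T_{\rm reg}$ is smooth, real and even. They compute the constants $A$ and
$B=16\pi^2T_{\rm reg}(0)$. In a Fermi-Walker frame, $A$ is the square of the
proper acceleration. Their lower bound is
$-(N/16\pi^2)\int[(g'')^2+2A(g')^2+Bg^2]\,dt$.

We may apply the argument leading to Eq.~(\ref{eq:genB}) to the smooth symmetric
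kernel $w+NT_{\rm reg}$. This replaces $\rho$ by $\rho+NB/(16\pi^2)$, and
$I_{03}$ by $I_{03}+AI_{01}$. The steps of Sect.~\ref{sec:local}, now with the
single derivative of Eq.~(\ref{eq:first}), give
\begin{equation}
I_{01}=\pi\int_0^1dz\,(1-z)\int\left[g'+(\tfrac12-z)\,vg\right]^2dt\,.
\end{equation}
For the clock of Eq.~(\ref{eq:clock}) with $p=1/3$, the bracket tends boundedly
to $\frac23(1+z)g'$, so $I_{01}\to\frac{11\pi}{27}\int(g')^2dt$. Therefore, for
smooth $g\geq0$ of compact support,
\begin{equation}
\int\rho\,g^2dt\geq-\frac{N}{16\pi^2}\int\left[\frac{88}{135}(g'')^2
+\frac{44}{27}A\,(g')^2+B\,g^2\right]dt\,.
\end{equation}
The numerical coefficients of both derivative terms have been reduced.

\section{Summary}

We have found the smallest constants for which the standard four-dimensional
quantum inequality holds, with $g$ the non-negative square root of the sampling
function, for free fields of spin zero, one-half and one. In each case the bound
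comes from a clock which runs at the rate $f^{-1/3}$, and is approached by
states which imitate the Milne vacuum. We have not found the greatest lower
bound for each individual sampling function, as Flanagan did in two dimensions.
For a Lorentzian and massless bosons, it is now located to within a factor of
$1.5$. The best bosonic constant when $g$ may change sign is located to within
$5\%$, and its exact value also remains open.

\end{document}
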